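# Every Lagrangian surface in $\mathbb{CP}^2$ has a triple grid diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackwell, Gay and Lambert-Cole construct Lagrangian surfaces in $\mathbb{CP}^2$ from triple grid diagrams. We prove that every closed embedded Lagrangian surface arises this way up to Hamiltonian isotopy, and that the diagram determines the Hamiltonian isotopy class. Diagrams on finite grids give exactly the Lagrangians with rational periods.

## 1. Introduction

Every Legendrian link in $S^3$ has a grid diagram. Blackwell [Bl] and Blackwell–Gay–Lambert-Cole [BGL] proposed an analogue for Lagrangian surfaces in $\mathbb{CP}^2$.

A *triple grid diagram* is a finite subset $D$ of the 2-torus that meets every vertical, horizontal and diagonal circle in zero or two points. It is *combinatorial* if it is a translate of a set of rational points, so that it fits on a finite grid. A diagram determines three Legendrian links, and [BGL] construct a Lagrangian cap for them in the complement of three balls in $\mathbb{CP}^2$. Call $D$ *admissible* if all three links are unlinks whose components have $tb=-1$. The cap can then be filled by Lagrangian discs, giving a closed embedded Lagrangian $\overline L(D)$.

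**Previous results.** In [BGL] the construction yields projective planes and tori. Gulati and Lambert-Cole [GL] describe the moduli space of diagrams with a given underlying graph, and point out the difficulty of approximating a given surface by a diagram. Fushida-Hardy and Wakelin [FW] extend the construction to toric 4-manifolds. These results all go from diagrams to surfaces.

In the other direction, bridge positions exist for smooth surfaces [MZ] and for symplectic surfaces in $\mathbb{CP}^2$ [LC], and Lagrangian tori have polyhedral approximations [Ro]. None of these results produces a triple grid diagram. The paper [BGL] leaves open which Lagrangians come from diagrams and whether $\overline L(D)$ is unique up to Hamiltonian isotopy. It also asks whether every possible nonorientable topological type occurs. We answer these three questions.

**Theorem A.** *Every closed embedded Lagrangian surface in $\mathbb{CP}^2$ is Hamiltonian isotopic to $\overline L(D)$ for some admissible triple grid diagram $D$.*

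The surface may be nonorientable or disconnected, and its periods are arbitrary.

**Theorem B.** *For admissible $D$, the Hamiltonian isotopy class of $\overline L(D)$ depends only on $D$.*

Give a line area $1$. Call $L$ *rational* if $\omega$ takes rational values on $H_2(\mathbb{CP}^2,L;\mathbb Z)$.

**Corollary C.**

1. *A closed Lagrangian is Hamiltonian isotopic to $\overline L(D)$ for an admissible combinatorial $D$ if and only if it is rational. This includes every monotone torus, in particular the infinitely many tori of Vianna [Vi].*
2. *Every Lagrangian isotopy class is represented by an admissible combinatorial diagram. In particular, so is every $\#^k\mathbb{RP}^2$ that has a Lagrangian embedding in $\mathbb{CP}^2$.*

We do not give a set of moves relating diagrams of the same surface.

**Idea of the proof.** Away from the toric divisor, a Lagrangian is the differential of a multivalued function on a torus. We make this function piecewise linear on a fine three-coloured triangulation (§4). The Lagrangian then consists mostly of pieces (small triangle in the torus) × (point of the moment triangle). A Hamiltonian isotopy that exchanges positions and momenta cell by cell (§3) turns each piece into (point of the torus) × (moment triangle). These points form the diagram (§5). Its links are trivial (§6), so a uniqueness theorem for disc fillings identifies the surface (§2).

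The isotopy is a corrugation, in the spirit of convex integration. It is built from periodic staircase surfaces of the kind underlying Scarf's lattice complexes (see [BS]).

**Results used.** We use the following known facts.

* Let $\Sigma$ be a connected open Riemann surface of finite type. A Lagrangian plane in $T^*\Sigma$ that agrees with a fibre outside a compact set is carried to that fibre by a compactly supported Hamiltonian isotopy [CD, Theorem 1.1]. The case $\Sigma=\mathbb R^2$ is due to [EP].
* The Legendrian boundary of a Lagrangian disc has $tb=-1$ [Ch].
* Two $n$-component Legendrian unlinks with all $tb=-1$ are Legendrian isotopic. This follows from [EF] after splitting along convex spheres.
* The front of a generic Lagrangian surface in a cotangent bundle has only cuspidal edges, which we call *ordinary folds*, and swallowtails [AGV].

## 2. Recognising the surface of a diagram

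### Conventions

Indices lie in $\mathbb Z/3$. Let $\Delta\subset\mathbb R^3$ be the triangle with vertices $e_0,e_1,e_2$. Let $V=\mathbb R^3/\mathbb R(1,1,1)$, identified with the plane $\sum q_i=0$, and put $T=V/\mathbb Z^3$. The dot product identifies the plane containing $\Delta$ with $V^*$.

Then $\mathbb{CP}^2$ is obtained from $\Delta\times T\subset T^*T$ by collapsing the circles in direction $e_k$ over the edge $P_k=0$. The symplectic form is $\omega=\sum dP_i\wedge dq_i$, and the *divisor* is the part over $\partial\Delta$. The balls of [BGL] are $\mathbb B_i=\{P_i\ge5/6\}$. They carry the radial Liouville forms $\lambda_i=\sum_jP_j\,d(q_j-q_i)$.

For a cyclic permutation $(i,j,k)$ of $(0,1,2)$, use the following Darboux coordinates near the edge $P_k=0$:
$$(s,y)=(P_j,\,q_j-q_i),\qquad (P_k,\mu)=(P_k,\,q_k-q_i).$$
The second pair are polar coordinates on a disc. A *row of type $k$* is a circle $\{y=l\}\subset T$. A diagram meets every row in zero or two points.

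The cap of [BGL] smooths the union of the triangles $\Delta\times\{Q\}$, $Q\in D$. Near an edge, each occupied row contributes an $s$-interval times two radii of the disc. The radii are replaced by an embedded arc $(\pi,\mu)$, radial near its ends, for which $w=-\int\pi\,d\mu$ is small and vanishes at both ends. Towards $\mathbb B_i$ this band is continued by
$$(s,y,P_k,\mu)=(s,\ l+\varphi'(s)w,\ \varphi(s)\pi,\ \mu).\tag{1}$$
Here $\varphi=1$ near the middle of the edge, and $\varphi$ is proportional to $s$ near $\mathbb B_i$. The continuation towards $\mathbb B_j$ is symmetric.

We use throughout that an exact isotopy of closed embedded Lagrangians is Hamiltonian.

### Disc fillings

**Proposition 2.1.** *Let $\Lambda\subset\partial B^4$ be a Legendrian link that is smoothly an unlink. Any two fillings of $\Lambda$ by disjoint Lagrangian discs, conical near the boundary, are related by a Hamiltonian isotopy supported in the interior.*

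*Proof.* For $a\in\mathbb R^2$, let $\Pi_a\subset T^*\mathbb R^2$ be the graph of the differential of $\xi\mapsto a\cdot\xi$. These planes are the fibres of a second cotangent bundle structure on $\mathbb R^4$.

Take the cotangent lift of a radial diffeomorphism equal to $\xi\mapsto|\xi|\xi$ near infinity. Pulling back by it makes distinct planes $\Pi_{a_1},\dots,\Pi_{a_n}$ conical at infinity, over an unlink. The components of this link and of $\Lambda$ have $tb=-1$, so the links are Legendrian isotopic.

Complete the two fillings conically. By the preceding paragraph, one symplectomorphism of $\mathbb R^4$ takes both to systems of planes that agree with the $\Pi_{a_j}$ at infinity. Straighten the planes one at a time by [CD], treating the $j$-th inside $T^*(\mathbb R^2\setminus\{a_1,\dots,a_{j-1}\})$. The completed fillings are therefore related by a compactly supported Hamiltonian isotopy.

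Conjugating by a homothety puts the support inside the ball. Shrinking a completed filling by homotheties is itself an exact isotopy supported in the ball. ∎

### A recognition criterion

Fix a small constant $c_0<1/100$, specified in Lemma 3.3. Put
$$\Omega=\{\min_iP_i\ge c_0\},\qquad R_k=\{P_k\le2c_0,\ \tfrac1{20}\le s\le\tfrac9{10}\}.$$

**Definition 2.2.** A sequence of closed Lagrangians $L_n$ *tends to $D$* if the following hold.

* **(a)** Over $\Omega$, $L_n$ consists of one *sheet* for each $Q\in D$. This is a section converging in $C^\infty$ to $\Omega\times\{Q\}$.
* **(b)** Over $R_k$, $L_n$ consists of one *band* for each occupied row $\{y=l\}$ of type $k$, joining the two sheets of that row. The band is transverse to the levels of $s$. Each level projects to an embedded arc in the $(P_k,\mu)$-disc, and $y\to l$ uniformly.
* **(c)** On the union of the sheets and the bands of types other than $i$, the form $-\lambda_i$ has a primitive $z_i$ tending uniformly to $0$. On each band of type $k$ and on its two sheets, $z_j-z_i=y-l$.
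* **(d)** The rest of $L_n$ is a disjoint union of discs.

**Proposition 2.3.** *Suppose that $L_n$ tends to $D$ and that the three links of $D$ are smoothly trivial. Then $D$ is admissible. For any choices in the construction of $\overline L(D)$, the surface $L_n$ is Hamiltonian isotopic to $\overline L(D)$ for large $n$.*

*Proof.* Fix a cap $C$ for $D$. Multiplying $\pi$ and $w$ in (1) by $r\in(0,1]$ gives an exact isotopy of caps $C_r$ with conical ends. Any filling is carried along by this isotopy. We will make $L_n$ agree with some $C_r$ outside the balls.

*Sheets.* Put $Z=\sum P_iz_i$. Since $\sum P_i\lambda_i=0$, we have $dZ=\sum z_i\,dP_i$. By (a) and (c), each sheet is the graph of $dZ$ over $\Omega\times\{Q\}$, and $Z\to0$ in $C^\infty$. Cut $Z$ off so that it vanishes where $\min P_i\ge3c_0/2$. Conditions (a)–(d) persist.

*Bands.* Fix an occupied row. Let $\mathcal A$ be the space of embedded arcs in the disc that agree with its two radii for $P_k\ge3c_0/2$ and satisfy $\int P_k\,d\mu=0$. These are the arcs with given ends that cut off a given area, so $\mathcal A$ is path connected.

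On such an arc, let $A$ be the primitive of $-P_k\,d\mu$ vanishing at the ends. A path $s\mapsto\gamma_s$ in $\mathcal A$ defines a Lagrangian band by
$$y-l=\partial_sA+P_k\,\partial_s\mu .$$
Call $\sup|y-l|$ its *speed*. Bands of different rows stay disjoint as long as their speeds are less than half the distance between rows. Homotopies of paths that are fixed near the ends and obey this bound give Hamiltonian isotopies of $L_n$.

The band of $L_n$ has this form with $A=z_i+s(y-l)$. Its speed and its function $A$ therefore tend to zero. Reparametrise the path so that it is a constant arc $\gamma$ on $[1/10,7/8]$. This multiplies the speed by a bounded factor.

Rescaling $P_k$ gives a path from $\gamma$ to $r\gamma$ with speed $O(\sup|A|)$. Rescaling a fixed path in $\mathcal A$ joins $r\gamma$ to the middle arc of $C_r$ with speed $O(r)$. For small $r$, the band of $C_r$ is itself a path in $\mathcal A$ with speed $O(r)$.

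Choose $n$ large and then $r$ small. We obtain a path of small speed that starts at $\gamma$ for $s=1/10$ and agrees with the band of $C_r$ on $[1/8,6/7]$. Retrace it on $[6/7,7/8]$. The resulting loop contracts by truncation with the same speed bound, so we may insert it.

The surface now agrees with $C_r$ on a neighbourhood of the complement of the balls. By (d) it consists of Lagrangian discs inside them. Hence $D$ is admissible, and Proposition 2.1 finishes the proof. ∎

**Proof of Theorem B.** Take any version of $\overline L(D)$. Shrink its filling discs and let $r\to0$ as above. This gives Hamiltonian isotopic surfaces tending to $D$. For (c), note that $z_i=r(\varphi-s\varphi')w$ on (1). Now apply Proposition 2.3 with any other version of $\overline L(D)$. ∎

## 3. Exchanging positions and momenta

### A family of tilings

Let $\mathcal T$ be the equilateral triangulation of $V$ with vertices $m=a/3$, where $a\in\mathbb Z^3$ and $\sum a_i=0$. Give $m$ the *colour* $c(m)=a_1+2a_2\in\mathbb Z/3$. Each triangle has all three colours. An edge has *type $k$* if it misses colour $k$.

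For $\varepsilon=4^{-n}$, the triangulation $\varepsilon\mathcal T$ descends to $T$. It refines the coarser ones and preserves the colours of their vertices. We take $\varepsilon=1$ in this section. Everything transfers to $\varepsilon\mathcal T$ by rescaling $V$.

For a vertex $m$ and $p\in\Delta$, set
$$G_m(p,q)=e_{c(m)}\cdot(q-m)+p\cdot m .$$
For a triangle $\sigma$, let $Q_\sigma(p)$ be the point where its three functions $G_m(p,\cdot)$ agree. It is affine in $p$. Let $F_m(p)$ be the hexagon with vertices $Q_\sigma(p)$, $\sigma\ni m$.

Put $X=q_1-q_0$, $Y=q_2-q_0$, $X_+=(2p_0+p_2)/3$ and $Y_+=(2p_0+p_1)/3$. In cyclic order, the sides of $F_0(p)$ are as follows.

| $3\times$ neighbouring vertex | line of the side | coordinate length |
|---|---|---|
| $e_1-e_0$ | $X=X_+$ | $1-p_2$ |
| $e_2-e_0$ | $Y=Y_+$ | $1-p_1$ |
| $e_2-e_1$ | $X=X_+-p_0-p_2$ | $p_0$ |
| $e_0-e_1$ | $Y=Y_+-p_0$ | $p_2$ |
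| $e_0-e_2$ | $X=X_+-p_0$ | $p_1$ |
| $e_1-e_2$ | $Y=Y_+-p_0-p_1$ | $p_0$ |

For interior $p$, this is an L-shaped hexagon of area $p_0$. The other hexagons are obtained by translation and cyclic permutation of the indices. All are oriented like the cells dual to $\mathcal T$, and their total area per period is $p_0+p_1+p_2=1$. They therefore tile $V$, dually to $\mathcal T$.

Two properties follow from the table.

* **(T1)** Let $\ell=m'-m$ be an edge of type $k$. As $p$ moves on a line $p\cdot\ell=\text{const}$, the dual side stays in one row and keeps its midpoint. It shrinks strictly as $p_k$ increases.
* **(T2)** Suppose $p_1=0$ and $p_0p_2>0$. The tiles of colours $0$ and $2$ are rectangles forming alternating strips in direction $e_1$. The tiles of colour $1$ collapse to disjoint arcs. Consequently the tiles through any point are indexed by vertices in the closed star of a single vertex of colour $1$.

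Define the continuous function $G$ by $G=G_m$ on $F_m(p)$. Let $\kappa$ be the radial bump function $\exp(-1/(1-|q|^2))$, rescaled to have support radius $\delta$ and integral $1$. It is strictly log-concave where positive. For $0\le\tau<1$ put
$$G^\tau=(1-\tau)\,p\cdot q+\tau\,G*\kappa ,$$
with convolution in $q$. This is smooth up to $\partial\Delta$, since it is given by integrals of smooth functions over polygons whose vertices are affine in $p$.

Use $G^\tau$ as a generating function. If $w_m(p,q)$ is the mass of $\kappa(q-\cdot)$ on $F_m(p)$, then
$$x=\partial_pG^\tau=(1-\tau)q+\tau\sum_mw_m\,m,\qquad
P=\partial_qG^\tau=(1-\tau)p+\tau\sum_mw_m\,e_{c(m)}.\tag{2}$$

### The isotopy

The following inequality and its proof go back to Ball [Ba].

**Lemma 3.1.** *Let $\phi$ be the pullback of $\kappa$ by an affine isomorphism $\mathbb R^2\to V$. Put*
$$b=\int_0^{r_0}\phi(r,0)\,dr,\qquad b'=\int_0^{s_0}\phi(0,s)\,ds,\qquad a=\int_0^{r_0+s_0}\phi(t,t)\,dt.$$
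*If $b,b'>0$, then $a(b+b')>bb'$.*

*Proof.* Parametrise the supports of the first two integrands by $z\in(0,1)$, with $r'=b/\phi(r,0)$ and $s'=b'/\phi(0,s)$. Put $\theta=s/(r+s)$ and $t=rs/(r+s)$. Then
$$(t,t)=\theta(r,0)+(1-\theta)(0,s),\qquad t'=\theta^2r'+(1-\theta)^2s'.$$
Strict log-concavity and the inequalities between the weighted means give
$$\phi(t,t)\,t'>(\theta b)^\theta\big((1-\theta)b'\big)^{1-\theta}\ge(1/b+1/b')^{-1}.$$
Integrate over $z$. ∎

**Proposition 3.2.** *Let $K=\{p\in\Delta:\max p_i\le1-\gamma\}$, with $\gamma>0$ small. For sufficiently small $\delta$, equations (2) define an isotopy of symplectic embeddings*
$$\Phi_\tau:K\times T\to\Delta\times T,\qquad(p,x)\mapsto(P,q),\qquad0\le\tau<1,$$
*starting at the inclusion.*

*Proof. Nondegeneracy.* Let $\omega_e$ be the integral of $\kappa(q-\cdot)$ along the side $e$ between $F_m$ and $F_{m'}$. Let $n_e$ be the unit normal pointing into $F_{m'}$, and put $\ell_e=m'-m$. The mixed Hessian of $G*\kappa$ is
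$$M=\sum_e\omega_e\,n_e\otimes\ell_e .$$
By the table, the angle between $n_e$ and $\ell_e$ is $0$ or $\pm60^\circ$. Hence $\operatorname{tr}M\ge0$.

Group the sides into their nine translation classes, and add the weights within each class. By Cauchy–Binet, a pair of classes contributes $\omega\omega'\det(n,n')\det(\ell,\ell')$ to $\det M$. A pair can contribute only if it differs both in type and in the direction of $\ell$. There are eighteen such pairs, and they are the pairs meeting at the eighteen corners of the three tiles. The coefficient is a fixed positive constant at a convex corner and its negative at a reflex corner.

Consider the reflex corner of $F_0(p)$. The three sides at this point run in directions $-e_1$, $-e_2$ and $-e_1-e_2$, with lengths $p_2$, $p_1$ and $p_1+p_2$. If their classes have weights $b,b',a$, the three corners at this point contribute a positive multiple of $a(b+b')-bb'$.

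Suppose $\max p_i\le1-\gamma'$ and $\delta\ll\gamma'$. A $\delta$-disc meeting both of the first two classes then meets just one side from each, and these two sides share the corner. Lemma 3.1 shows that the contribution is nonnegative. The other reflex corners are symmetric, so $\det M\ge0$. Therefore
$$\det\big((1-\tau)I+\tau M\big)>0.\tag{3}$$
For fixed $p$, the map $q\mapsto x$ is thus a local diffeomorphism of $T$ homotopic to the identity. Hence it is a diffeomorphism.

*Injectivity.* We claim that, for small $\gamma'$ and $\delta$, a point $p\in K$ and a point $p'$ with $\max p'_i>1-\gamma'$ never give the same $P$ at the same $(q,\tau)$. Otherwise pass to a limit in which $\delta\to0$ and, say, $p'\to e_0$.

Since $p_0<p'_0$, equality of $P_0$ forces positive weight on a colour-$0$ tile of $p$. So in the limit we may assume $q\in F_0(p)$.

For $p'=e_0$, the colour-$1$ tiles lie in the lines $X\equiv2/3\pmod1$. If $q$ is off these lines, equality of $P_1$ forces $p_1=0$ in the limit. If $q$ is on one of them, the table gives $X=-1/3$ and $p_1\le p_2$. In both cases $p_1\le p_2$.

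Symmetrically $p_2\le p_1$. Thus $p_1=p_2>0$, which forces $X=Y=-1/3$. But this point is outside $F_0(p)$, because $X_+-p_0$ and $Y_+-p_0$ both exceed $-1/3$. This proves the claim.

For fixed $q$, the map $p\mapsto P$ preserves each face of $\Delta$, so it has degree one. If $p\in K$ is interior to $\Delta$, the claim and (3) show that every preimage of $P(p)$ counts positively. The preimage is therefore unique. Injectivity at boundary points follows, since the map is a local diffeomorphism there too. ∎

**Passing to $\mathbb{CP}^2$.** Up to sign, the isotopy is generated by $H=G*\kappa-p\cdot q$. On $P_k=0$ this function is invariant in direction $e_k$. Near that edge, write $H=H_0(s,y)+P_kH_1$, and multiply $H_1$ by a cutoff $\chi(P_k/\rho)$ that vanishes near $0$. The result is smooth across the divisor.

Uniformly in $\rho$, its flow satisfies $\dot P_k=O(P_k)$, and $(\dot s,\dot y)$ differs from the vector field of $H_0$ by $O(P_k)$. Gronwall's inequality gives the following statement.

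* **(H)** Over a compact subset of $\{\max p_i<1-\gamma\}$, the map induced by $\Phi_\tau$ on $\mathbb{CP}^2$ is a uniform limit of Hamiltonian diffeomorphisms. These agree with $\Phi_\tau$ outside arbitrarily small neighbourhoods of the divisor.

Finally we describe the image of a torus $\{p\}\times T$, for interior $p$, near a corner $Q_\sigma(p)$. For small $\delta$, the three weights there are a fixed function $W=(W_0,W_1,W_2)$ of $(q-Q_\sigma(p))/\delta$, indexed by colour.

**Lemma 3.3.** *The map $W$ is a diffeomorphism from $\{\min W_i>0\}$ onto $\operatorname{int}\Delta$. For a suitable absolute constant $c_0$ and $\tau$ near $1$, the levels of $s$ in this part of $\Phi_\tau(\{p\}\times T)$ over $R_k$ are regular. Each is a single arc that is a graph over $\mu$. It runs along the side of type $k$ at height $P_k=(1-\tau)p_k$, and rises to $P_k=2c_0$ within $O(\delta)$ of the corner.*

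*Proof.* Where all weights are positive, the $\delta$-disc meets at least two sides. The computation above, with the strict inequality of Lemma 3.1, gives $\det M>0$. So $W$ is a proper local diffeomorphism to $\operatorname{int}\Delta$. A large circle maps once around $\partial\Delta$, so it is a diffeomorphism.

Where $W_k=0$ and $0<W_j<1$, the disc meets only the side of type $k$, so $\partial_yW_j\ne0$. Far along that side, $W$ is translation invariant. By compactness, $\partial_yW_j\neq0$ on $\{W_k\le3c_0,\ 1/30\le W_j\le19/20\}$ if $c_0$ is small.

Each component of a level is therefore a graph over $\mu$. It can end only at $P_k=2c_0$ or by running out along the side. Each of these occurs exactly once, so there is one component. ∎

## 4. Making the front piecewise linear

Let $L$ be a closed Lagrangian. Off the divisor it is given by $p=df$, where the *front* $f$ is a multivalued function of $x\in T$. A family of fronts with constant periods that generates smooth embedded surfaces is a Hamiltonian isotopy. A *lattice line* means a line made of edges of $\varepsilon\mathcal T$ for all small $\varepsilon=4^{-n}$.

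### Step 1. Intersections with the divisor

Make $L$ avoid the three fixed points and meet the divisor transversally. Make it linear in a small Darboux ball around each intersection point. Consider an intersection on $p_1=0$ with momentum $p^*$; the other two lines are treated by cyclic symmetry. Use coordinates
$$u=x_0-x_2+\text{const},\qquad v=x_1-\tfrac12(x_0+x_2)+\text{const}\in\mathbb R/\mathbb Z,$$
with conjugate momenta $\eta$ and $p_1$, centred at the point.

Let $g(v)$ be the closed zigzag that rises with slope $\alpha>0$ from $v=0$ to $v=5/4$, and returns with slope $5\alpha$ from $v=1/4$ to $v=0$. Over $0<v<1/4$ its values are
$$\alpha v<5\alpha v<\alpha(v+1).$$
Obtain $g^s$ by turning the two corners into ordinary cusps, keeping the slopes positive and the mean of the two branches fixed.

The complement of $\{p_1=0\}$ in $\mathbb R^4$ is the symplectisation of $\{p_1=1\}=S^1\times\mathbb R^2$. Both the plane $L$ and the surface with front $u^2g^s(v)$, $u>0$, are cones over Legendrian circles. Each circle winds once in $v$ and projects to an embedded curve in the $(u,\eta)$-plane. Both plane curves enclose area $1$, so the circles are Legendrian isotopic.

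Cut off the corresponding homogeneous Hamiltonian outside a long spherical shell in the Darboux ball. This makes $L$ contain a long piece of the second cone, and creates no new intersections with the divisor.

In the middle of this piece, change $u^2$ to an increasing positive function that is affine on a short interval. After translating $u$ and renaming $\alpha$, the front on that interval is
$$p^*\cdot x+u\,g^s(v).\tag{4}$$
This surface is invariant under the conformally symplectic scaling $(u,p_1)\mapsto r(u,p_1)$. Apply the scaling to the disc lying inside the interval. Then (4) extends arbitrarily close to $u=0$. It is closed off by a disc, the *plug*, lying arbitrarily near a segment of $\{u=p_1=0\}$.

Call this configuration an *end*. By small translations, arrange that $(u,v)=(0,0)$ is a lattice vertex of colour $0$. Arrange also that different ends on the same line have different circles $\{u=0\}$.

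### Step 2. Swallowtails and creases

Make the remaining front generic. Up to sign, a change of base coordinates and addition of a smooth function $h$, a swallowtail consists of the critical values of
$$\xi\mapsto-\xi^4/4+s\xi^2/2+y\xi.$$
In this section $(s,y)$ denote these local base coordinates. The sheets are strictly ordered by their $y$-derivatives.

Precompose this normal form with a diffeomorphism supported at a small scale $R$, and make $h$ affine there. We can arrange the following on the box $|s|\le R$, $|y|\le3R$.

* The coordinates are affine and centred at a lattice vertex, and $y=0,\pm s$ are lattice lines.
* The sheets remain ordered by $\partial_y$.
* The fold curves lie in $|y|\le s$, and equal $|y|=s$ for $s\ge R/2$.

Indeed, it suffices to combine a small translation, a fixed linear distortion and a contraction in $y$ taking the wedge onto the thinner cusp region. The derivative is bounded independently of $R$. Momenta therefore change by $O(R^{1/3})$, and the surface stays embedded.

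Put $a=\beta(s+y)$ and $b=\beta(s-y)$, with $\beta>0$ tiny. The piecewise linear swallowtail has the sheets
$$h\ \text{ on }\{a,b\ge0\},\qquad h+2a\ \text{ on }\{a\ge\min(0,b)\},\qquad h+2b\ \text{ on }\{b\ge\min(0,a)\}.\tag{5}$$
Outside $|s|\le R/2$, $|y|\le2R$, the two fronts in the box have corresponding sheets, with the same domains and the same $\partial_y$-order. Interpolate with a cutoff so that the front equals (5) in this inner box.

Likewise, at each end interpolate slowly in $\log u$ from $g^s$ to $g$ as $u$ decreases. Omit the plug, and continue down to $u=0$.

Call the resulting creased front $f$. At a creased fold, the segment joining the two momenta misses all other sheets. In a box this follows from the $\partial_y$-order, and at an end from the values of $\partial_uf$.

Hence $T$ has a finite open cover over whose members $f$ splits into *branches*, with momenta in the interiors of pairwise disjoint convex discs. Each branch has one of the following forms.

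1. A single sheet, smooth except possibly for a crease along a lattice segment.
2. A fold $h\pm d$. Here $h$ is smooth, and $d\ge0$ is extended by zero across the fold curve. Where $d>0$, its gradient is nonzero and within $10^\circ$ of a fixed direction $n$. Either the fold curve is a lattice line, or the fold is ordinary, meaning $d=r^{3/2}$ for a submersion $r$.
3. The model (5).
4. A branch at $u=0$. This is a sheet $p^*\cdot x+u\cdot(\text{affine function of }v)$, or a fold with $d=2\alpha uv$ or $d=2\alpha u(\frac14-v)$.

### Step 3. Sampling

Let $\hat f$ be the linear interpolation of $f$ on $\varepsilon\mathcal T$, with $\varepsilon$ small. At a fold, interpolate $h$ and $d$ separately.

In case 2, take $n$ not parallel to an edge. It is then a positive combination of two adjacent edge directions. Along both, $d$ is nondecreasing, and strictly increasing where positive. Every triangle has edges in both directions, so
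$$\partial_n\hat d>0\quad\text{on every triangle where }\hat d\not\equiv0.\tag{6}$$
The support of $\hat d$ is thus bounded by an edge path transverse to $n$, and $\hat d>0$ in its interior. Glue two copies of this support along the path, and give them the functions $\hat h\pm\hat d$.

At an end, the first three rows of vertices are
$$A_k=(0,k\varepsilon),\qquad B_k=(\varepsilon/3,(k+\tfrac12)\varepsilon),\qquad C_k=(2\varepsilon/3,k\varepsilon),$$
of colours $0,2,1$. Between $A_k$ and $A_{k+1}$, the circle $u=0$ cuts two triangles in half. Combine their halves into an *end triangle* $A_kB_kA_{k+1}$, and interpolate linearly on it.

The interpolant of $uv$ has $\partial_v=0$ on end triangles and $\partial_v\ge\varepsilon/3$ on all other triangles. Thus the slope $p_\sigma$ of $\hat f$ lies on $\partial\Delta$ for end triangles $\sigma$, and in $\operatorname{int}\Delta$ for all others.

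We obtain a triangulated surface $S$ over $T$, with one boundary circle for each end. All creases of $f$ lie on lattice lines, and $\nabla d\to0$ at ordinary folds. So for small $\varepsilon$ the slopes of $\hat f$ lie in the chosen discs. Moreover:

* **(O)** Within each branch, the sheets of $\hat f$ are strictly ordered by one directional derivative. This is $\partial_n$ in case 2, $\partial_y$ in case 3, and $\partial_u\pm\partial_v$ in case 4.

Finally, perturb the values of $\hat f$ at the interior vertices of $S$ generically, by so little that all these properties persist.

### Step 4. Smoothing

**Lemma 4.1.** *For small $\nu>0$ and $0\le t<1$, the front $f_t=(1-t)f+t\hat f$ has a smoothing that, together with plugs, generates a Lagrangian $L_{\nu,t}$ Hamiltonian isotopic to $L$. Away from the plugs and vertices, the family extends smoothly to $t=1$ in $\Delta\times T$. At $t=1$, and for $\nu$ small, it has the following properties.*

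* *Over any fixed compact part of an open triangle $\sigma$, it is $\{p=p_\sigma\}$.*
* *Along any fixed compact part of an open interior edge $\ell$, it is the product of that edge with an embedded arc. The arc lies in $\{p\cdot\ell=\mathrm{const}\}$, and $p$ varies only within $O(\nu)$ of the edge.*
* *Its momenta stay in a compact subset of $\operatorname{int}\Delta$ independent of $\nu$, except within $o(1)$ of the closed end triangles.*

*Proof. Construction.* Interpolate the regular sheets, and at folds interpolate $h$ and $d$. Convolve these functions with a radial kernel whose radius is a small fixed multiple of $\nu$. Write $\tilde h,\tilde d$ for the results.

Choose $\psi:[1,\infty)\to[0,\infty)$ equal to $(z-1)^{3/2}$ near $1$ and to $z$ for large $z$. Require $\psi'>0$ for $z>1$, with $\sup\psi'$ sufficiently close to $1$. At a fold use the sheets
$$\tilde h\pm\nu\,\psi(\tilde d/\nu)\quad\text{over }\{\tilde d\ge\nu\}.\tag{7}$$
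Away from the fold these are the convolved regular sheets, so the definitions agree.

At an end, cut off the change from $f$ to its convolved interpolant by a function of $u/\sqrt\nu$, vanishing for $u\le2\sqrt\nu$ and equal to $1$ for $u\ge3\sqrt\nu$. Since $\hat f-f=O(\varepsilon u)$, the cutoff changes momenta by $O(\varepsilon)$. Near $u=2\sqrt\nu$ the front is $p^*\cdot x+u\,g_u(v)$, where $g_u$ is a rounded zigzag. As $u$ decreases further, let $g_u$ change slowly into $g^s$, and insert a plug.

At a swallowtail vertex, $f_t$ is a piecewise linear cone. The smoothing is defined outside a box of size $O(\nu)$, and it scales with $\nu$. The slices $s=\text{const}$ on either side of this box are embedded curves in the $(y,\partial_yf)$-plane. Join them by a family of embedded curves with the prescribed ends. Correct the integral $\int\partial_yf\,dy$ of each curve by a bump near one end. This family generates an embedded Lagrangian disc that fills the box.

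Make this choice once, for $t=0$. Perturb it slightly for the other values of $t$, and rescale it with $\nu$. Its momenta are within $O(\beta)$ of $dh$.

*Embeddedness.* All momenta stay in the chosen discs, so different branches do not meet. In case 2, (6) gives $\partial_n\tilde d>0$ wherever $\tilde d>0$. Hence (7) is a smooth embedded fold. In case 3 the $\partial_y$-order persists outside the filled box. In case 4, $\partial_v\tilde d>0$ for $t<1$.

We also need $p_1>0$ at the ends, outside the plugs. On regular sheets this follows from Step 3 when $t<1$. At the folds, the mean and the half-difference of the two values of $p_1$ are in ratio close to $3:2$. It is therefore enough that $\sup\psi'$ be close to $1$.

So $L_{\nu,t}$, $0\le t<1$, is a Hamiltonian isotopy. The stated properties at $t=1$ follow from the formulas.

*Comparison with $L$.* The modifications in Steps 1 and 2 lie in disjoint small Darboux balls, in each of which $L$ was a linear disc. Elsewhere, $L_{\nu,0}$ differs from $L$ in two ways. Regular sheets are slightly perturbed, and ordinary folds $h\pm r^{3/2}$ are replaced by $\tilde h\pm\tilde r^{3/2}$.

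Rescaling $r$ by $\nu^{2/3}$ shows that $\tilde r-r=O(\nu^{2/3})$, and that $\partial_n\tilde r$ lies between fixed positive constants. Linear interpolation in $(h,r)$ with a fixed cutoff therefore undoes these changes outside the balls and near their boundaries. In each ball we are left with a Lagrangian disc that is linear near the boundary. Proposition 2.1 straightens it. ∎

## 5. The diagram

For each triangle $\sigma$ of $S$ other than an end triangle, put $Q_\sigma=Q_\sigma(p_\sigma)$. Let $D$ be the set of these points.

Equivalently, give a vertex $m$ the *height*
$$H_m=m_{c(m)}-\hat f(m).$$
The three coordinates of $Q_\sigma$, modulo $(1,1,1)$, are the heights of the three vertices of $\sigma$. Two triangles sharing an edge $mm'$, with colours $i$ and $j$, give points in the row
$$q_j-q_i=H_{m'}-H_m.\tag{8}$$

At an end all the $A_k$ have the same height, since $p_1^*=0$. Identify them to a single vertex, delete the end triangles, and glue $A_kB_k$ to $A_{k+1}B_k$. This gives a closed triangulated surface $\bar S$, and (8) holds for all its edges.

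Distinct edges of $\bar S$ have distinct pairs of endpoints. At folds, this is because $\hat d>0$ in the interior of its support. The generic perturbation in Step 3 therefore puts distinct edges in distinct rows. Hence **$D$ is a triple grid diagram**.

**Proposition 5.1.** *There is a sequence of Lagrangians Hamiltonian isotopic to $L$ that tends to $D$.*

*Proof.* We apply $\Phi_\tau$, for the triangulation $\varepsilon\mathcal T$, to $L_{\nu,t}$. Let $\delta$, $1-\tau$, $\nu$ and $1-t$ tend to zero, choosing each sufficiently small in terms of the preceding ones. Use (H) on the plugs. We first compute with $t=1$ in $\Delta\times T$.

*A preliminary shift.* Let $\ell=mm'$ be an interior edge of $S$ of type $k$. By (T1), the midpoint $q_\ell$ of the dual side is the same for all momenta on the arc over $\ell$. Translate the product piece over $\ell$ in direction $e_k$ until the line of the edge passes through $(1-\tau)q_\ell+\tau m$.

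To do this, use a Hamiltonian $O(1-\tau)\cdot\chi(x)p_k$. Here $\chi$ is supported near the open edge, and equals $1$ along it except very close to its endpoints. Other pieces over the same edge have different values of $p\cdot\ell$, since their rows differ. So we can apply the shift to this piece alone. It leaves the horizontal parts over end triangles unchanged as sets, because $p_k=0$ there.

*Locating the image.* Let $\mathbf b:S\to\Delta$ be affine on every triangle, including end triangles, with $\mathbf b(m)=e_{c(m)}$. We claim that
$$P=\mathbf b(x)+o(1)\tag{9}$$
uniformly on the surface. By (2), up to $O(1-\tau)$ we have $x=\sum w_mm$ and $P=\sum w_me_{c(m)}$.

If $p$ stays in a compact subset of $\operatorname{int}\Delta$, the vertices of positive weight span a simplex, and (9) follows. As $\nu\to0$, all other points converge to points of two kinds.

* Points over a closed end triangle with $p_1=0$. By (T2), the weights lie in two adjacent strips. The coordinate $u(x)$ then determines the total weight of each colour, which gives (9).
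* Points over a closed edge $AB$. By (T2), the weights lie in the closed star of a vertex of colour $1$. These stars are convex hexagons that tile the plane, and $AB$ is a side of this tiling. The weights therefore concentrate on $AB$, which again gives (9).

In particular the plugs, and the parts near vertices of $S$, go near the vertices of $\Delta$. Only the triangle and edge pieces of Lemma 4.1 reach $\Omega\cup\bigcup R_k$.

On the relevant parts of these pieces, the cutoff in the preliminary shift has an effect only over compact subsets of open triangles. There $\Phi_\tau$ extends smoothly to $\tau=1$, by Lemma 3.3. Its effect on the image is therefore $C^\infty$-small, and we may ignore it.

*Condition (a).* By Lemma 3.3, the piece $p=p_\sigma$ maps over $\Omega$ to the section
$$q=Q_\sigma+\delta\,W^{-1}\!\left(\frac{P-(1-\tau)p_\sigma}{\tau}\right).$$
This converges smoothly to the constant section $Q_\sigma$.

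*Condition (b).* Let $\ell=mm'$ have colours $i$ and $j$. Let $N$ be a nonzero affine function vanishing on $\ell$. Near the dual side, and away from its endpoints, (2) gives
$$N(x)=(1-\tau)N(q),\qquad P_k=(1-\tau)p_k,\qquad s=(1-\tau)p_j+\tau w_{m'}.$$
On the product piece $p\cdot\ell$ is constant, so the row $y=l$ is fixed and $p_k$ determines $p$. The weight $w_{m'}$ is a function of $y-l$, with nonzero derivative where $0<w_{m'}<1$. Also $N$ is nonconstant along the row, since no edge is parallel to $e_k$.

It follows that the levels of $s$ are regular, and that on each of them $(N(x),p_k)\mapsto(\mu,P_k)$ is an embedding. By the preliminary shift, the part of the arc on which $p$ varies maps to a short embedded arc near $q_\ell$.

The rest of the level consists of two tails, described by Lemma 3.3. If $\ell$ is not a fold edge, the tails run in opposite directions. If it is a fold edge, they run in the same direction at different heights $(1-\tau)p_k$. By (T1) the higher tail is the shorter one, so they are disjoint. In both cases the level is an embedded arc, and $y-l=O(\delta)$.

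For a glued edge of $\bar S$ there are two short arcs, at the midpoints of the sides dual to $A_kB_k$ and $B_kA_{k+1}$. For the slope of the end triangle, these sides are consecutive segments of one straight strip boundary, by (T2). The image of the end triangle joins the two short arcs along this line at height $P_1=0$. Together with the two outward tails, this is again an embedded arc.

Taking $t$ slightly less than $1$ preserves these open conditions and moves the arcs into $P_k>0$. They then embed in the disc, which proves (b).

*Condition (c).* Let $\tilde f$ denote the smoothed and shifted front. The front of its image is
$$F=G^\tau(p,q)-p\cdot x+\tilde f(x).$$
On a sheet or band adjacent to a vertex $m$ of colour $i$, put $z_i=q_i-F-H_m$. Then $dz_i=-\lambda_i$, and (8) gives $z_j-z_i=y-l$.

On this piece $w_m>0$, so $G^\tau=G_m+o(1)$. Also $\tilde f(x)-p\cdot(x-m)=\hat f(m)+o(1)$. Substituting gives $z_i=o(1)$.

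*Condition (d).* The sheets and bands form a regular neighbourhood of the graph dual to $\bar S$. Their complement consists of one disc for each vertex of $\bar S$. At an end, this disc is the plug together with a collar. ∎

## 6. The three links are trivial

**Proposition 6.1.** *Each link of $D$ is smoothly an unlink.*

*Proof.* By symmetry, consider colour $0$. Take an arc in $\Delta$ around $e_0$ that crosses $R_1$ and $R_2$ along levels of $s$ and otherwise lies in $\Omega$. Let $\Sigma$ be the 3-sphere over it.

By (a) and (b), the surfaces of Proposition 5.1 meet $\Sigma$ in the link of $D$. Indeed, the bands meet $\Sigma$ in disjoint thin neighbourhoods of meridian discs, and each such arc projects to an embedded arc in its disc.

The link has one component for each colour-$0$ vertex of $\bar S$. It is the image of the smoothed cone of $\hat f$ at that vertex. Call a component *long* if its vertex was formed by identifying the $A_k$ of an end, and *short* otherwise.

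*Making the slopes interior.* A short component may come from a vertex $B_k$ of an end on $p_2=0$. Its cone then contains an end triangle. In this cone only, raise the value at $A_{k+1}$ very slightly. Extend the resulting affine function on $A_kB_kA_{k+1}$ over the two lattice triangles that were cut in half.

This inserts a tiny step into one side of the rectangular link diagram, so it does not change the link type. It also preserves (O). The cones of all short components now have slopes in $\operatorname{int}\Delta$, and the local analysis of §5 applies to them.

*The patterns.* Fix a colour-$0$ vertex $m$ of $\varepsilon\mathcal T$. Over a small circle about $m$, the smoothed cones of the short components form a link in (momentum plane) $\times\,S^1$. We claim that it is an unlink when this solid torus is embedded in $S^3$ in the standard way.

Different branches lie in the products of disjoint convex discs with $S^1$. These solid tori form a zero-framed unlink. Within one branch, (O) gives a direction $n$ for which
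$$(p,\text{angle})\mapsto(p\cdot n,\text{angle})$$
embeds the link in an annulus. That branch therefore has a diagram without crossings. This proves the claim.

*The companions.* Fix an interior point $p^\dagger$ close to $e_2$, independently of $\varepsilon$. Choose a compact convex set $K_m\subset\operatorname{int}\Delta$ whose interior contains $p^\dagger$ and the momenta of the pattern at $m$.

Suppose $m$ lies on the circle $u=0$ of an end on $p_1=0$. Near this circle the end has $p_1=O(\varepsilon)$, whereas all other sheets have $p_1$ bounded below independently of $\varepsilon$. We may therefore choose $K_m$ to miss the momenta of the end.

Take $\delta$ and $1-\tau$ small. By Lemma 3.3, each torus $\Phi_\tau(\{p\}\times T)$ with $p\in K_m$ meets $\Sigma$ transversally. Let $\Gamma_m(p)$ be the circle of intersection that follows $\partial F_m(p)$. Since $\Phi_\tau$ is an embedding, these circles fill an embedded solid torus $K_m\times S^1\subset\Sigma$.

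The solid tori are pairwise disjoint, because their preimages lie over the open stars of distinct colour-$0$ vertices. For the same reason, and by the choice of $K_m$, they miss the long components. The circles $\Gamma_m(p)$ bound disjoint discs in the ball bounded by $\Sigma$, namely pieces of the tori $\Phi_\tau(\{p\}\times T)$. So each solid torus has framing zero.

By the proof of (b), the short components at $m$ follow the circles $\Gamma_m(p_\sigma)$. They pass from one circle to the next, near the midpoints of the sides, along the arcs of Lemma 4.1. They therefore form exactly the pattern considered above. Contracting $K_m$ towards $p^\dagger$ moves them, in the complement of all other components, into a thin neighbourhood of $\Gamma_m(p^\dagger)$.

The circles $\Gamma_m(p^\dagger)$ project to simple closed curves in disjoint disc neighbourhoods of the tiles $F_m(p^\dagger)$. They form an unlink, contained in the disjoint balls over these neighbourhoods. The short components are thus a zero-framed satellite of an unlink with trivial patterns. Hence they form an unlink.

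*The long components.* Since $p^\dagger$ is close to $e_2$, the table shows that the tiles $F_m(p^\dagger)$ lie in thin strips around the circles $u\in\varepsilon\mathbb Z$.

The sides of a long component dual to the edges $AB$ lie, up to the tiny perturbation of Step 3, in the rows
$$u=\tfrac\varepsilon3\big(p_0^*+g(v(B))\big).\tag{10}$$
Its other sides join consecutive rows, monotonically in $u$. The values of $u/\varepsilon$ in (10) lie in a compact subset of $(0,1/3)$ independent of $\varepsilon$. So each long component lies in its own wedge $\{u\in I\}\subset\Sigma$. These wedges are open balls, disjoint from each other and from the balls containing the short components.

Finally, the values (10) increase along one branch of the zigzag and decrease along the other. The wedge is an interval times an open meridian disc. After a small perturbation, the long component has exactly one maximum and one minimum of the interval coordinate. It is therefore unknotted. ∎

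**Proof of Theorem A.** By Proposition 5.1, a sequence of surfaces Hamiltonian isotopic to $L$ tends to $D$. By Proposition 6.1, the links of $D$ are trivial. Proposition 2.3 shows that $D$ is admissible and that $L$ is Hamiltonian isotopic to $\overline L(D)$. ∎

**Proof of Corollary C.** Suppose $L$ is rational. A period of $p\cdot dx$ on $L$ minus the divisor differs from a symplectic area by an element of $\frac13\mathbb Z$, so it is rational. The front is therefore single-valued modulo $\mathbb Q$ on each component of $L$.

In Step 1, add a small constant to the front near each end, with a cutoff, so that its height is rational. In Step 3, choose the generic vertex values to be rational. Then (8) shows that all points of $D$ are rational.

Conversely, suppose that $D$ consists of rational points. Translating a diagram changes its surface by the Hamiltonian torus action, so this covers all combinatorial diagrams. The $\lambda_i$ are local connection forms for the prequantum bundle of $\mathbb{CP}^2$. The primitives $z_i$ in (c) extend over the discs of colour $i$. They give flat local trivialisations along $\overline L(D)$ whose transition constants are the rational numbers $l$. The holonomy is thus torsion, so $\overline L(D)$ is rational.

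On a monotone Lagrangian, area is one sixth of the Maslov index, so such a Lagrangian is rational. This proves (1).

For (2), move a given Lagrangian to the graph of a small closed one-form in a Weinstein neighbourhood, chosen to make the periods rational. This is a Lagrangian isotopy, and (1) applies. ∎
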